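\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tz}{\widetilde{\zeta}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tn}{\tilde{n}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\title[The size of the discrepancy]{The size of the discrepancy in the\\ Bohr--Jessen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rate at which the distribution of $\log\zeta(\sigma+it)$, for $\frac12<\sigma<1$, approaches that of the random Euler product. For rectangles smoothed by a Gaussian we obtain an unconditional power saving, and we show that the error is $T^{1-2\sigma+o(1)}$ for all $\sigma$ if and only if the Density Hypothesis holds.

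To treat sharp rectangles we move each prime $p$ at random, by an amount that decays faster than any power of $p$. This leaves the zeros in the critical strip unchanged. For almost every Euler product so obtained the discrepancy has a power saving, and its exponent is exactly $\frac12$ when $\sigma\ge\frac45$. In the same range we count the $a$-points with a square-root error. We also prove Montgomery's conjecture on the maximal order for these functions, with the predicted constant, in any zero-free half-plane. For sharp rectangles and the unperturbed primes the problem remains open, and we state a conjecture.
\end{abstract}

\subjclass[2020]{Primary 11M06; Secondary 11K38, 11M26, 11N80.}
\maketitle

\section{Introduction and statement of main results}

Fix $\frac12<\sigma<1$. Attach to the primes independent random points $X(p)$, each uniform on the unit circle, and put
\[
\zeta(\sigma,X)=\prod_p\big(1-X(p)p^{-\sigma}\big)^{-1}.
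\]
Write $\pr_T$ for normalized Lebesgue measure on $[T,2T]$. By the work of Bohr and Jessen \cite{BJ}, the discrepancy
\[
D_\sigma(T)=\sup_{\R}\Big|\pr_T\big(\log\zeta(\sigma+it)\in\R\big)-\pr\big(\log\zeta(\sigma,X)\in\R\big)\Big|
\]
tends to zero, where $\R$ runs over axis-parallel rectangles. How fast does it do so?

Sharpening a result of Harman and Matsumoto \cite{HM}, Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} proved that $D_\sigma(T)\ll(\log T)^{-\sigma}$. This is the best bound recorded in the recent account \cite{Nakai}. They also observed that $D_\sigma(T)=\Omega(T^{1-2\sigma-\ep})$, and that a matching upper bound would imply the Density Hypothesis
\[
N(\beta,T)\ll T^{2-2\beta+\ep}\qquad(\tfrac12\le\beta\le1).
\]
Here $N(\beta,T)$ counts the zeros up to height $T$ with real part at least $\beta$. In view of the wide gap between these bounds, they asked for a prediction of the true size of $D_\sigma(T)$.

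We find two separate sources of error. The first is already seen by smooth test functions and is governed by the zeros. Fix $\varrho>0$, and let $\mathcal N$ be a complex random variable whose real and imaginary parts are independent standard Gaussians. Put $\psi_\R(w)=\pr(w+\varrho\mathcal N\in\R)$, and define the smoothed discrepancy
\[
D^*_\sigma(T)=\sup_\R\bigg|\frac1T\int_T^{2T}\psi_\R\big(\log\zeta(\sigma+it)\big)\,dt-\ex\,\psi_\R\big(\log\zeta(\sigma,X)\big)\bigg|.
\]
Clearly $D^*_\sigma(T)\le D_\sigma(T)$. Let
\[
\eta(\sigma)=\max\Big\{\frac23(2\sigma-1),\ 2\sigma-\frac{11}{10}\Big\},\qquad \kappa(\sigma)=\min\Big\{\frac12,\ \eta(\sigma)\Big\}.
\]
On the Density Hypothesis, $\eta(\sigma)$ may be replaced by $2\sigma-1$ in all of our results.

\begin{theorem}\label{smooth thm}
Let $\frac12<\sigma<1$ and $\ep>0$ be fixed. For all large $T$,
\[
T^{1-2\sigma-\ep}\ll D^*_\sigma(T)\ll T^{-\eta(\sigma)+\ep}.
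\]
Moreover, the Density Hypothesis is true if and only if $D^*_\sigma(T)=T^{1-2\sigma+o(1)}$ for every $\frac12<\sigma<1$.
\end{theorem}

The second source is a sampling error, which depends on the Diophantine properties of the logarithms of the small primes. We determine it when these logarithms are in general position. Let $\delta_p=p^{-2-\log p}$, and let the $\lambda_p$ be independent, with $\lambda_p$ uniform on $[\log p-\delta_p,\log p+\delta_p]$. Put $\tp=e^{\lambda_p}$ and
\[
\tz(s)=\prod_p\big(1-\tp^{\,-s}\big)^{-1},\qquad \tz(\sigma,X)=\prod_p\big(1-X(p)\tp^{\,-\sigma}\big)^{-1}.
\]
The quotient $\tz/\zeta$ is holomorphic and nonzero for $\re s>0$. Thus $\tz$ has the same zeros as $\zeta$ in this half-plane. Euler products of this kind were considered by Grosswald and Schnitzer \cite{GrSc}, and probabilistic constructions of Beurling primes appear in \cite{DMV,BKP}.

The $\lambda_p$ are chosen once, independently of $T$, and ``almost surely'' always refers to this choice. At height $T$ the primes beyond $\exp((\log T)^{2/3})$ are in effect unperturbed. Define $\widetilde D_\sigma(T)$ in the same way as $D_\sigma(T)$, with $\tz$ in place of $\zeta$ in both terms.

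\begin{theorem}\label{discrepancy thm}
Let $\frac12<\sigma<1$ be fixed. Almost surely, for every $\ep>0$,
\[
\widetilde D_\sigma(T)\ll T^{-\kappa(\sigma)+\ep}\qquad\text{and}\qquad\widetilde D_\sigma(T)=\Omega\big(T^{-1/2-\ep}\big).
\]
In particular, for $\sigma\ge\frac45$ we have unconditionally
\[
\limsup_{T\to\infty}\frac{\log\widetilde D_\sigma(T)}{\log T}=-\frac12\qquad\text{almost surely}.
\]
On the Density Hypothesis the same holds for $\sigma\ge\frac34$.
\end{theorem}

Together these theorems suggest the following answer to the question in \cite{LLR}, with a change of behaviour at $\sigma=\frac34$.

\begin{conjecture}
For $\frac12<\sigma<1$ we have $D_\sigma(T)=T^{-\min(2\sigma-1,\,1/2)+o(1)}$.
\end{conjecture}

We turn to extreme values. Montgomery \cite{Mont} showed that $\log|\zeta(\sigma+it)|$ is infinitely often of size at least a constant times $(\log t)^{1-\sigma}(\log\log t)^{-\sigma}$, and conjectured that this is its maximal order. The Riemann hypothesis gives only $(\log t)^{2-2\sigma+o(1)}$. Lamzouri \cite{Lam} proved that, for a certain constant $A(\sigma)>0$,
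\begin{equation}\label{tail}
\log\pr\big(\log|\zeta(\sigma,X)|>\tau\big)\sim-A(\sigma)\,\tau^{\frac1{1-\sigma}}(\log\tau)^{\frac\sigma{1-\sigma}}\qquad(\tau\to\infty).
\end{equation}
This leads to his prediction that the maximum on $[T,2T]$ is asymptotic to
\[
M_\sigma(T)=\frac{A(\sigma)^{\sigma-1}}{(1-\sigma)^\sigma}\cdot\frac{(\log T)^{1-\sigma}}{(\log\log T)^\sigma},
\]
the level at which the probability in \eqref{tail} is $T^{-1+o(1)}$. For $\tz$ we prove this prediction, and we follow the tail all the way to the maximum.

\begin{theorem}\label{large thm}
Suppose that $\zeta(s)\ne0$ for $\re s>\Theta$, and let $\frac12\le\Theta<\sigma<1$. Almost surely,
\[
\max_{T\le t\le2T}\log|\tz(\sigma+it)|\sim M_\sigma(T),
\]
and for each fixed $0<x<1$,
\[
\pr_T\big(\log|\tz(\sigma+it)|>xM_\sigma(T)\big)=T^{-x^{1/(1-\sigma)}+o(1)}.
\]
\end{theorem}

On the Riemann hypothesis this covers the whole strip. According to the preprint \cite{OAI} one may take $\Theta=\frac78$ unconditionally. None of our proofs uses that result.

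Finally we consider $a$-points, that is, solutions of $\zeta(s)=a$ with $a\neq0$. Borchsenius and Jessen \cite{BoJe} proved an asymptotic formula for their number in a strip to the right of the critical line. The error term obtained in \cite{LLR} saves a power of $\log T$. Let $\widetilde N_a(\sigma_1,\sigma_2;T)$ count, with multiplicity, the solutions of $\tz(s)=a$ with $\sigma_1<\re s\le\sigma_2$ and $T\le\im s\le2T$. Put $f_a(\sigma)=\ex\log|\tz(\sigma,X)-a|$.

\begin{theorem}\label{apoint thm}
Let $\frac12<\sigma_1<\sigma_2<1$ and $a\ne0$ be fixed. Almost surely, for every $\ep>0$,
\[
\widetilde N_a(\sigma_1,\sigma_2;T)=\frac{f_a'(\sigma_2)-f_a'(\sigma_1)}{2\pi}\,T+O\big(T^{1-\kappa(\sigma_1)+\ep}\big).
\]
For $\sigma_1\ge\frac45$ the error term is therefore $O(T^{1/2+\ep})$.
\end{theorem}

We stress that Theorems \ref{discrepancy thm}--\ref{apoint thm} exclude a null set of sequences $(\lambda_p)$, and that we cannot show that $(\log p)$ lies outside it. Our results on $\zeta$ itself are Theorems \ref{smooth thm} and \ref{char thm}. They do not improve the upper bound for $D_\sigma(T)$.

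\section{Key ideas and detailed results}

For $u,w\in\mathbb C$ put $e_u(w)=\exp(i\re(\bar uw))$. In \cite{LLR} the mean of $e_u(\log\zeta(\sigma+it))$ is evaluated with error $O((\log T)^{-A})$, for $|u|$ up to a small multiple of $(\log T)^\sigma$. In a slightly shorter range we obtain a power saving. It is expressed in terms of a zero density estimate
\begin{equation}\label{density}
N(\beta,T)\ll_{\beta,\ep}T^{1+\nu-\vartheta(2\beta-1)+\ep}\qquad(\tfrac12\le\beta\le1),
\end{equation}
where $\frac12\le\vartheta\le1$ and $\nu\ge0$.

Ingham's exponent $3(1-\beta)/(2-\beta)$ \cite{Ing40} gives $(\vartheta,\nu)=(\frac23,0)$. Using it for $\beta\le\frac34$, and Huxley's exponent $\frac{12}5(1-\beta)$ \cite{Hux} for $\beta\ge\frac34$, gives $(\vartheta,\nu)=(1,\frac1{10})$. The Density Hypothesis is the case $(1,0)$. From now on we fix a pair satisfying \eqref{density} such that
\[
\eta=\vartheta(2\sigma-1)-\nu>0,
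\]
and we put $\kappa=\min(\frac12,\eta)$. The three pairs above give the exponents in Section 1.

\begin{theorem}\label{char thm}
Let $\frac12\le\theta<\sigma<1$ be fixed. Uniformly for $|u|\le(\log T)^\theta$,
\[
\frac1T\int_T^{2T}e_u\big(\log\zeta(\sigma+it)\big)\,dt=\ex\,e_u\big(\log\zeta(\sigma,X)\big)+O\big(T^{-\eta+\ep}+T^{-2\vartheta(\sigma-\theta)+\ep}\big).
\]
\end{theorem}

With $z=i\bar u/2$ we have $e_u(w)=e^{zw}\,\overline{e^{-zw}}$. The theorem is thus a mean value theorem for the Dirichlet series $\zeta^z$ and $\zeta^{-z}$. It belongs to the circle of Carlson's theorem \cite[Chapter VII]{Tit} and of Turganaliev's work on fractional moments \cite{Tur}.

Two features of the proof give the sharp exponent on the Density Hypothesis. First, instead of discarding one exceptional set, we give each unit interval its own abscissa, to the right of which both series are small. A large value of a short sum over primes is treated like a zero, and such values turn out to obey a density estimate of their own. Second, a contour shift shows that truncating the series costs only the square of the pointwise truncation error.

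For the perturbed primes no restriction on $u$ is needed. We write $\E$ for the expectation over the $\lambda_p$, and keep $\ex$ and $\pr$ for the $X(p)$. Put $\widetilde\Phi(\sigma,u)=\ex\,e_u(\log\tz(\sigma,X))$.

\begin{theorem}\label{all thm}
Let $\frac12<\sigma<1$ be fixed. Uniformly for all $u\in\mathbb C$,
\[
\E\,\bigg|\frac1T\int_T^{2T}e_u\big(\log\tz(\sigma+it)\big)\,dt-\widetilde\Phi(\sigma,u)\bigg|\ll T^{-\kappa+\ep}.
\]
\end{theorem}

For small $u$ we remove the small primes one at a time by Plancherel's theorem, and apply the mean value theorem to the rest of the Euler product. For large $u$ we show that the integrand decorrelates at distance $T^{o(1)}$. This decorrelation also gives the $\Omega$-result, and it controls the singularity of $\log|\tz-a|$.

\section{Preliminary lemmas}

Throughout, $\LL=\log T$ and $\ell(w)=-\log(1-w)$. The number $\ep>0$ is small in terms of $\sigma$ and $\theta$. In an exponent, $O(\ep)$ has an absolute implied constant. Other implied constants may depend on the fixed parameters, but, apart from the almost sure conclusions, not on the $\lambda_p$. We define $\log\zeta$ by continuous variation along horizontal lines.

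We may assume that $T$ is a large integer. The letter $J$ denotes one of the intervals $[n,n+1]\subset[T,2T]$ with $n\in\mathbb Z$. A \emph{block} $I$ is a union of consecutive intervals $J$. Let
\[
\Omega_J(\beta)=\{s:\ \re s\ge\beta,\ \operatorname{dist}(\im s,J)\le\LL\}.
\]
Let $b_J$ be the maximum of $\frac12$ and the real parts of the zeros of $\zeta$ whose ordinates are within $T^\ep$ of $J$. Splitting the values of $b_J$ into ranges of length $\ep$ and using \eqref{density}, we find that
\begin{equation}\label{bJ}
\sum_JT^{2\vartheta(b_J-\sigma)}\ll T^{1-\eta+O(\ep)}.
\end{equation}

\begin{lemma}\label{GS}
For $2\le x\le T^{\ep/2}$ and $s\in\Omega_J(b_J+\ep)$,
\[
\log\zeta(s)=\sum_{p\le x}\ell(p^{-s})+O(x^{-\ep}\LL^3).
\]
\end{lemma}
\begin{proof}
With the sum taken over prime powers up to $x$, this follows from Lemma 1 of \cite{GS}, whose proof also applies for $\re s>1$. The terms with $p\le x<p^n$ contribute $O(x^{-\ep})$.
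\end{proof}

We write $f(s)=\log\tz(s)$, meaning $\log\zeta(s)+\sum_p\big(\ell(\tp^{\,-s})-\ell(p^{-s})\big)$. The series converges locally uniformly for $\re s>0$. For $\re s\ge\frac14$ and $|s|\le4T$ it is
\begin{equation}\label{E bound}
\ll\sum_p\min(1,T\delta_p)\ll\exp(2\sqrt\LL)=T^{o(1)}.
\end{equation}

\begin{lemma}\label{model}
Uniformly for $\alpha$ in a compact subset of $(\frac12,1)$, the function $\widetilde\Phi(\alpha,u)$ and each of its partial derivatives is $O(e^{-|u|})$. Consequently $\log\tz(\alpha,X)$ has a density which is smooth in $(\alpha,w)$ and which, with each of its derivatives, decays faster than any power of $|w|$. In particular $f_a$ is smooth, with locally bounded derivatives.
\end{lemma}
\begin{proof}
We have $\widetilde\Phi=\prod_pm_p$, where $m_p=\ex\,e_u(\ell(X(p)\tp^{\,-\alpha}))$. Let $K$ be a large constant, let $|u|$ be large, and suppose that $K|u|^{1/\alpha}<p\le2K|u|^{1/\alpha}$. The phase in $m_p$ then has mean zero, modulus at most $\frac12$, and variance $\gg1$. Hence $|m_p|\le1-c$ for some $c>0$. There are $\gg|u|^{1/\alpha}/\log|u|$ such primes.

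In a derivative of order $j$, each term given by Leibniz's rule leaves all but $j$ of these factors undifferentiated. The other factors contribute $O((1+|u|)^{O(j)})$ in total. This is because sums of $\ell(X(p)\tp^{\,-\alpha})$ over any set of primes, and their derivatives in $\alpha$, have bounded moments. The first assertion follows since $\alpha<1$. The others follow by Fourier inversion.
\end{proof}

Extend $p\mapsto\tp$ to a completely multiplicative function $n\mapsto\tn$.

\begin{lemma}\label{spacing}
For distinct $m,n\le T^2$,
\[
\E\min\big(T,|\log(\tm/\tn)|^{-1}\big)\ll\LL^2\,|\log(m/n)|^{-1}.
\]
\end{lemma}
\begin{proof}
Write $m/n=\prod p^{k_p}$, and let $d=\max|k_p|\delta_p$. Then $\log(\tm/\tn)$ is within $C\LL d$ of $\log(m/n)$, for an absolute constant $C$. So we may assume that $|\log(m/n)|\le2C\LL d$. Condition on all the $\lambda_p$ except one at which the maximum is attained. Then $\log(\tm/\tn)$ is uniform on an interval of length $2d$, and the expectation is $O(\LL/d)$.
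\end{proof}

Given a union $\G$ of intervals $J$, we use the seminorm
\[
\|g\|=\frac1T\max_I\bigg|\int_{I\cap\G}g(t)\,dt\bigg|,
\]
where $I$ runs over all blocks. The next lemma is the Rademacher--Menshov inequality.

\begin{lemma}\label{maximal}
If $\E|\int_{I\cap\G}g|^2\le K|I|$ for all blocks $I$, then $\E\|g\|\ll\LL(K/T)^{1/2}$.
\end{lemma}
\begin{proof}
Each block is a union of $O(\LL)$ dyadic blocks, and all the dyadic blocks together have length $O(T\LL)$. By the Cauchy--Schwarz inequality, $T^2\,\E\|g\|^2\ll\LL\cdot KT\LL$.
\end{proof}

\section{A mean value theorem: Proofs of Theorems \ref{char thm} and \ref{smooth thm}}

Put $y=\exp(\LL^{1/3})$. We consider series $A(s)=\sum a_n\tn^{-s}$ and $B(s)=\sum b_n\tn^{-s}$ in two cases. In the first, $\tn=n$ for all $n$. In the second, $\tn$ is as above and the coefficients vanish whenever $n$ has a prime factor $p\le y$. In both cases $\tn=n^{1+O(y^{-2})}$ on the support of the coefficients.

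\begin{proposition}\label{mean}
Let $\frac12<\beta_0<\sigma-2\ep$, and suppose that
\[
\sum_n(|a_n|^2+|b_n|^2)n^{-2\beta_0}\le T^\ep.
\]
For each $J$ let $\beta_J\in[\beta_0,\frac32]$ be such that $A$ and $B$ are holomorphic, and at most $T^\ep$ in modulus, on $\Omega_J(\beta_J)$. Let $\G$ be the union of those $J$ with $\beta_J\le\sigma-\ep$. For $T^{1/2}\le W\le T$ and $|\alpha-\sigma|\le\ep$ put
\[
S=\sum_JW^{2(\beta_J-\sigma)},\qquad \mathcal O=\sum_{\substack{m,n\le WT^\ep\\ m\ne n}}\frac{|a_mb_n|}{(mn)^\alpha}\min\Big(T,\frac1{|\log(\tm/\tn)|}\Big).
\]
Then
\[
T\,\Big\|A(\alpha+it)\overline{B(\alpha+it)}-\sum_na_n\overline{b_n}\,\tn^{-2\alpha}\Big\|\ll T^{O(\ep)}S+\mathcal O.
\]
In the first case $\mathcal O\ll T^{O(\ep)}S$. In the second case the same bound holds for $\E\,\mathcal O$, provided that the coefficients and the $\beta_J$ are not random.
\end{proposition}

\begin{proof}
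We have $S\ge TW^{2(\beta_0-\sigma)}\ge1$, and at most $T^{2\ep}S$ intervals $J$ are omitted from $\G$. Hence each set $I\cap\G$ has $O(T^{2\ep}S)$ components.

Let $v(x)=\frac1{2\pi i}\int_{(3)}x^{-w}e^{w^2}\,dw/w$. For every $C\ge0$ we have $v(x)\ll x^{-C}$ and $1-v(x)\ll x^C$. For $\re s\ge-1$ set
\[
A_W(s)=\sum_na_n\tn^{-s}v(\tn/W)=\frac1{2\pi i}\int_{(3)}A(s+w)W^we^{w^2}\frac{dw}w,
\]
and define $B_W$ likewise. Here we use that both series converge absolutely, and are $O(T^\ep)$, when the real part is at least $2$.

Let $s=x+it$ with $-1\le x\le2$ and $t\in J$. Move the part of the contour with $|\im w|\le\LL$ to $\re w=\beta_J-x$, or to $\re w=1/\LL$ if $|\beta_J-x|\le1/\LL$. The remaining pieces of the contour contribute $T^{O(1)}e^{-\LL^2}$. We obtain
\begin{equation}\label{trunc}
A_W(s)=\mathbf 1_{x\ge\beta_J}A(s)+O\big(T^{2\ep}W^{\beta_J-x}\big),
\end{equation}
and the same for $B$.

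On the line $\re s=\alpha$ we compare $\int_{I\cap\G}A\overline B$ with $\int_IA_W\overline{B_W}$. By \eqref{trunc}, the omitted intervals contribute $O(T^{O(\ep)}S)$ to the latter. On $\G$ write
\[
A\overline B-A_W\overline{B_W}=(A-A_W)\overline{(B-B_W)}+(A-A_W)\overline{B_W}+A_W\overline{(B-B_W)}.
\]
The first term contributes $O(T^{O(\ep)}S)$, again by \eqref{trunc}. The second is the restriction to $\re s=\alpha$ of the holomorphic function
\[
G(s)=\big(A(s)-A_W(s)\big)\overline{B_W(2\alpha-\bar s)}.
\]
For $t\in J\subset\G$ and $\alpha\le x\le2$, estimate \eqref{trunc} gives
\[
G(x+it)\ll T^{4\ep}\big(W^{\beta_J-x}+W^{2(\beta_J-\alpha)}\big).
\]
This is always $O(T^{4\ep})$, and for $x=2$ it is $O(T^{4\ep}W^{2(\beta_J-\alpha)})$. On each component of $I\cap\G$ move the integral of $G$ to $\re s=2$. The horizontal sides contribute $O(T^{4\ep})$ per component, and the new vertical sides contribute $O(T^{O(\ep)}S)$ in total. The third term is treated in the same way, after conjugation.

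Now integrate $A_W\overline{B_W}$ over $I$ term by term. The terms with $\max(m,n)>WT^\ep$ are negligible, by the decay of $v$. The other terms with $m\neq n$ contribute $O(\mathcal O)$. On the diagonal, replacing $v^2$ by $1$ costs
\[
\ll T\sum_n|a_nb_n|\,\tn^{-2\alpha}(\tn/W)^{2(\alpha-\beta_0-\ep)}\ll T^{1+O(\ep)}W^{2(\beta_0-\sigma)}\le T^{O(\ep)}S.
\]
The full diagonal sum is $O(T^\ep)$, so we may replace $|I|$ by $|I\cap\G|$ in the main term. This proves the first assertion.

Finally, $(\sqrt{mn}\,|\log(m/n)|)^{-1}\ll|m-n|^{-1}+(mn)^{-1/2}$. Both kernels on the right have operator norm $O(\LL)$ on $m,n\le T^2$. Therefore
\[
\sum_{\substack{m,n\le WT^\ep\\ m\ne n}}\frac{|a_mb_n|}{(mn)^\alpha|\log(m/n)|}\ll\LL\sum_{n\le WT^\ep}(|a_n|^2+|b_n|^2)n^{1-2\alpha}\ll T^{O(\ep)}W^{1+2(\beta_0-\sigma)}.
\]
This is $O(T^{O(\ep)}S)$, since $W\le T$. In the second case we first apply Lemma \ref{spacing}.
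\end{proof}

\begin{proof}[Proof of Theorem \ref{char thm}]
Take $A=\zeta^z$ and $B=\zeta^{-z}$, where $z=i\bar u/2$. Let $W=T^\vartheta$ and $\beta_0=\theta+2\ep$. Since $\ell(X(p)p^{-\beta_0})$ has mean zero,
\begin{equation}\label{coeff}
\sum_n\frac{|a_n|^2}{n^{2\beta_0}}=\prod_p\ex\,\big|e^{z\ell(X(p)p^{-\beta_0})}\big|^2\le\exp\bigg(C\sum_p\min\Big(\frac{|z|}{p^{\beta_0}},\frac{|z|^2}{p^{2\beta_0}}\Big)\bigg).
\end{equation}
The right side is $\exp(O(\LL^{\theta/\beta_0}))=T^{o(1)}$, and the same holds for the $b_n$. Also $\sum a_n\overline{b_n}n^{-2\sigma}=\ex\,e_u(\log\zeta(\sigma,X))$.

Let $\beta_J$ be the least $\beta\in\beta_0+\ep\mathbb Z_{\ge0}$ such that $\beta\ge b_J+\ep$ and
\[
|\log\zeta(s)|\le\LL^{1-\theta-\ep}\qquad\text{on }\Omega_J(\beta).
\]
Then $\beta_J\le1+2\ep$, and $|A|,|B|\le\exp(\LL^{1-\ep})$ on $\Omega_J(\beta_J)$.

Fix $\beta\in\beta_0+\ep\mathbb Z_{\ge0}$. We count the $J$ with $b_J+\ep\le\beta<\beta_J$. Apply Lemma \ref{GS} with $x=\LL^{3/\ep}$. Higher prime powers contribute $O(1)$, and the primes $p\le\LL$ contribute $O(\LL^{1-\theta-2\ep})$. Split $(\LL,x]$ into $O(\log\LL)$ ranges $(P,P']$ with $P'\le2P$. For each $J$ being counted there are a range and a point $s\in\Omega_J(\beta)$, with $\re s\le2$, such that
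\[
\Big|\sum_{P<p\le P'}p^{-s}\Big|\ge\LL^{1-\theta-2\ep}.
\]

Let $k=\lfloor\LL/\log2P\rfloor$, so that $\LL^k\le T$ and $P^k=T^{1-o(1)}$. For $\xi\ge\beta-1/\LL$, the mean value theorem for Dirichlet polynomials gives
\[
\int_{T/2}^{3T}\Big|\sum_{P<p\le P'}p^{-\xi-it}\Big|^{2k}dt\ll T\,k!\Big(\sum_{P<p\le P'}p^{-2\xi}\Big)^k\ll T(\LL P^{1-2\beta})^k.
\]
By subharmonicity on discs of radius $1/\LL$, the number of such $J$ is
\[
\ll T\LL^{O(1)}\max_P\big(\LL^{2\theta-1+4\ep}P^{1-2\beta}\big)^k\ll T^{1-2(\beta-\theta)+5\ep}.
\]

Every $J$ either has $\beta_J=\beta_0$, or has $\beta_J\le b_J+2\ep$, or is counted above with $\beta=\beta_J-\ep$. Using \eqref{bJ} and $W\le T$, we conclude that
\[
S\ll T^{1+O(\ep)}\big(T^{-\eta}+W^{-2(\sigma-\theta)}\big).
\]
Apply Proposition \ref{mean} with $\alpha=\sigma$. Since $|e_u|=1$, the omitted intervals can be restored at a cost of $T^{2\ep}S$.
\end{proof}

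\begin{proof}[Proof of Theorem \ref{smooth thm}]
Let $V=T^\ep$. If $\R\subset[-V,V]^2$, the Fourier transform of $\psi_\R$ is $O(V^2e^{-\varrho^2|u|^2/2})$. The frequencies $|u|>\LL^{1/2+\ep}$ are then negligible. Theorem \ref{char thm} with $\theta=\frac12+\ep$ bounds the error for such $\R$ by $T^{-\eta+O(\ep)}$. The smoothed random model has mass $O(T^{-1})$ outside $[-V,V]^2$. Applying our bound to the square itself, we see that the smoothed distribution of $\log\zeta$ has mass $O(T^{-\eta+O(\ep)})$ there. This proves the upper bound for all rectangles.

For the lower bound we adapt an argument from the appendix of \cite{LLR}. Ingham's formula \cite{Ing28} reads
\[
\int_0^T|\zeta(\sigma+it)|^2dt=\zeta(2\sigma)T+(2\pi)^{2\sigma-1}\frac{\zeta(2-2\sigma)}{2-2\sigma}T^{2-2\sigma}+O(T^{1-\sigma}\LL),
\]
and its second term is negative. Let $Y_T=\log|\zeta(\sigma+it)|+\varrho\re\mathcal N$, with $t$ uniform on $[T,2T]$, and let $Y=\log|\zeta(\sigma,X)|+\varrho\re\mathcal N$. For some $c>0$, the mean of $\min(e^{2Y_T},T^\ep)$ is at most $e^{2\varrho^2}\zeta(2\sigma)-cT^{1-2\sigma}$. All moments of $e^Y$ are finite, so the mean of $\min(e^{2Y},T^\ep)$ is $e^{2\varrho^2}\zeta(2\sigma)+O(T^{-1})$. These two means differ by at most $T^\ep D^*_\sigma(T)$, and the lower bound follows.

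On the Density Hypothesis the two bounds match. Conversely, suppose that $D^*_\sigma(T)\ll T^{1-2\sigma+\ep}$, and let $g(x)=\max(-2\LL,\min(x,2\LL))$. Since $Y$ has mean zero, the mean of $g(Y)$ is $O(T^{-1})$. Since $\log|\zeta(\sigma+it)|\le\LL$, the mean of $Y_T$ exceeds that of $g(Y_T)$ by at most $O(T^{-1})$. Littlewood's lemma \cite[\S9.9]{Tit} now gives, for the zeros $\beta+i\gamma$,
\[
2\pi\sum_{\substack{\beta>\sigma\\ T<\gamma\le2T}}(\beta-\sigma)=\int_T^{2T}\log|\zeta(\sigma+it)|\,dt+O(\LL)\ll T\LL D^*_\sigma(T)+\LL.
\]
Hence $N(\sigma+\ep,T)\ll T^{2-2\sigma+2\ep}$. As $\sigma$ and $\ep$ are arbitrary, the Density Hypothesis follows.
\end{proof}

\section{The perturbed primes: Proof of Theorem \ref{all thm}}

For the rest of the paper $\beta_J=b_J+2\ep$, and $\G$ is the union of the $J$ with $\beta_J\le\sigma-\ep$. This set is not random. By \eqref{bJ},
\begin{equation}\label{bad}
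\meas([T,2T]\setminus\G)\ll T^{1-\eta+O(\ep)}.
\end{equation}
Lemma \ref{GS} with $x=2$, the bound \eqref{E bound} and Cauchy's estimates show that, for each fixed $j\ge0$,
\begin{equation}\label{derivs}
f^{(j)}(\alpha+it)\ll T^{o(1)}\qquad(t\in\G,\ |\alpha-\sigma|\le\ep).
\end{equation}

We begin with the large primes. Let $Q(s)=f(s)-\sum_{p\le y}\ell(\tp^{\,-s})$. This function does not depend on the $\lambda_p$ with $p\le y$.

\begin{lemma}\label{Q lemma}
With probability $1-O(T^{-10})$, we have $|Q(s)|\le y^{-\ep/2}$ on every $\Omega_J(\beta_J)$.
\end{lemma}
\begin{proof}
The bound is trivial for $\re s\ge2$, so suppose that $\re s\le2$. Let $y_1=\exp(\LL^{2/3})$. We have $\sum_{p>y_1}\delta_p\ll T^{-10}$, and so Lemma \ref{GS} gives
\[
Q(s)=\sum_{y<p\le y_1}\tp^{\,-s}+O(y^{-\ep}\LL^3),\qquad\sum_{y<p\le x}p^{-s}\ll y^{-\ep}\LL^3\quad(y\le x\le y_1).
\]
Now $\E\,\tp^{\,-s}=p^{-s}\sinh(\delta_ps)/(\delta_ps)$. The sequence $\delta_p$ is decreasing, and $\sinh(\delta s)/(\delta s)$ has total variation $O(\LL)$ on $0\le\delta\le1$. By partial summation, the expectation of $\sum_{y<p\le y_1}\tp^{\,-s}$ is $O(y^{-\ep}\LL^4)$.

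We have $\sum_{p>y}p^{-1-4\ep}\ll y^{-4\ep}$. By Hoeffding's inequality, the sum therefore differs from its expectation by more than $y^{-\ep}$ with probability $O(\exp(-cy^{2\ep}))$. Apply this at the $O(T^3)$ points of a grid of mesh $1/T$. The sum has derivative $O(y_1^2)$, so the bound extends to all $s$.
\end{proof}

The small primes are removed by the following inequality. Its proof is in the spirit of the metric theory of uniform distribution.

\begin{lemma}\label{one prime}
For each $\lambda$ let $g_\lambda$ be a smooth $2\pi$-periodic function with mean zero and mean square at most $1$, depending measurably on $\lambda$. If $h\in L^1(\mathbb R)\cap L^2(\mathbb R)$ does not depend on $\lambda_p$, then, averaging over $\lambda_p$,
\[
\E\,\Big|\int g_{\lambda_p}(\lambda_pt)h(t)\,dt\Big|^2\ll\frac1{\delta_p}\int|h(t)|^2dt.
\]
\end{lemma}
\begin{proof}
Expand $g_\lambda$ in a Fourier series. By the Cauchy--Schwarz inequality, the squared modulus of the integral is at most $\sum_{j\ne0}|\hat h(j\lambda_p)|^2$, where $\hat h(\xi)=\int h(t)e^{i\xi t}dt$. The expectation of this sum is
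\[
\frac1{2\delta_p}\int|\hat h(\xi)|^2\sum_{\substack{j\ne0\\|\xi/j-\log p|\le\delta_p}}\frac1{|j|}\,d\xi.
\]
The inner sum is at most $2$, because $\log p+\delta_p\le2(\log p-\delta_p)$. Plancherel's theorem completes the proof.
\end{proof}

For large frequencies we use a decorrelation estimate. Put
\[
U_0=\LL^4,\qquad H=\exp\big((\log\LL)^3\big)=T^{o(1)}.
\]

\begin{lemma}\label{decor}
Let $r\le4$. For $1\le j\le r$ let $s_j=\alpha_j+it_j$ be points where $f$ is defined, with $t_j\in[T,2T]$, $\frac12<\alpha_j<1$ and $|\alpha_j-\alpha_1|\le1/T$. Suppose that $|t_j-t_1|\ge H$ for all $j\ge2$, and that $|u_1|=\max_j|u_j|\ge U_0$. Then
\[
\Big|\E\prod_{j\le r}e_{u_j}(f(s_j))\Big|\le e^{-\LL^2}.
\]
\end{lemma}
\begin{proof}
Let $\phi(\lambda)=\sum_j\re\big(\bar u_j\ell(e^{-\lambda s_j})\big)$. By independence it suffices to show that $\mu=\E\,e^{i\phi(\lambda_p)}$ satisfies $|\mu|\le1-c$, with an absolute $c>0$, for each prime $\LL^3<p\le2\LL^3$.

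Put $M=|u_1|p^{-\alpha_1}\ge\LL/2$. For $|\lambda-\log p|\le2\delta_p$ we have $\phi''(\lambda)\ll MT^2$ and
\[
\phi'(\lambda)=\sum_j\re\big(c_je^{-i\lambda t_j}\big)+o(MT),\qquad c_j=-\bar u_js_jp^{-\alpha_j}.
\]
Here $|c_1|\ge MT$, and $c_j\ll MT$ for all $j$. Since $\delta_pH\to\infty$, we have
\[
\E\big(\phi'(\lambda_p)e^{i\lambda_pt_1}\big)=c_1/2+o(MT).
\]
Thus $\E|\phi'(\lambda_p)|\ge MT/3$.

Let $h=c_0/(MT)$, where $c_0$ is a small absolute constant. Then $\phi(\lambda_p+h)-\phi(\lambda_p)=h\phi'(\lambda_p)+O(1/M)$. The modulus of this difference is at most $1$, and has expectation at least $c_0/4$. Shifting $\lambda_p$ by $h$ changes its law by $O(h/\delta_p)=o(1)$ in total variation. Therefore
\[
\frac{c_0}8\le\E\,\big|e^{i\phi(\lambda_p+h)}-e^{i\phi(\lambda_p)}\big|\le2\,\E\,\big|e^{i\phi(\lambda_p)}-\mu\big|+o(1)\le2\sqrt{1-|\mu|^2}+o(1),
\]
as required.
\end{proof}

In view of \eqref{bad}, Theorem \ref{all thm} is contained in the next result.

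\begin{proposition}\label{all prop}
Uniformly for $u\in\mathbb C$ and $|\alpha-\sigma|\le\ep$,
\[
\E\,\big\|e_u(f(\alpha+it))-\widetilde\Phi(\alpha,u)\big\|\ll T^{-\kappa+O(\ep)}.
\]
\end{proposition}
\begin{proof}
If $|u|\ge U_0$, then $\widetilde\Phi(\alpha,u)$ is negligible by Lemma \ref{model}. Lemma \ref{decor} with $r=2$ gives $\E|\int_{I\cap\G}e_u(f)|^2\ll H|I|$, and we apply Lemma \ref{maximal}.

Let $|u|<U_0$. Put $g_p(t)=e_u(\ell(\tp^{\,-\alpha-it}))$, and let $m_p$ be as in the proof of Lemma \ref{model}. Then
\[
e_u(f)-\widetilde\Phi=\sum_{p\le y}(g_p-m_p)h_p+\Big(e_u(Q)-\prod_{p>y}m_p\Big)\prod_{p\le y}m_p,
\]
where $h_p=e_u(Q)\prod_{q<p}m_q\prod_{p<q\le y}g_q$, the products being over primes. We have $|h_p|\le1$, and $h_p$ does not depend on $\lambda_p$. By Lemmas \ref{one prime} and \ref{maximal}, the sum over $p\le y$ has expected seminorm
\[
\ll\LL\sum_{p\le y}(\delta_pT)^{-1/2}=T^{-1/2+o(1)}.
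\]

For the last term we work on the event in Lemma \ref{Q lemma}, whose complement contributes $O(T^{-10})$. Apply the second case of Proposition \ref{mean} with
\[
A=e^{zQ},\quad B=e^{-zQ},\quad z=i\bar u/2,\quad W=T^\vartheta,\quad\beta_0=\tfrac12+2\ep.
\]
The coefficients are those of $\zeta^{\pm z}$, restricted to integers with no prime factor $p\le y$. They are not random, and they satisfy the hypothesis by \eqref{coeff} with the product restricted to $p>y$. Also $|A|,|B|\le2$ on each $\Omega_J(\beta_J)$, and the diagonal sum equals $\prod_{p>y}m_p$. By \eqref{bJ} we have $S\ll T^{1-\eta+O(\ep)}$. This completes the proof.
\end{proof}

\section{The size of the discrepancy: Proof of Theorem \ref{discrepancy thm}}

In this section $f$ stands for $f(\sigma+it)$, and $V=T^\ep$. Let $\mathfrak m$ be the law of $\log\tz(\sigma,X)$.

\subsection{The upper bound}
As in \cite{LLR}, we use Beurling--Selberg functions; see \cite[Chapter 1]{Ten}. The indicator function of an interval in $[-V,V]$ has a majorant $a_+$ and a minorant $a_-$, each at $L^1$ distance $O(1/T)$ from it. Their Fourier transforms are supported in $[-T,T]$ and are $O(\min(V,|\xi|^{-1}))$.

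Let $\R\subset[-V,V]^2$, and let $a_\pm$ and $b_\pm$ correspond to its two sides. Then
\[
a_-b_++a_+b_--a_+b_+\le\mathbf 1_\R\le a_+b_+,
\]
and the outer functions differ by $O(V/T)$ in $L^1$. The measure $\mathfrak m$ has a bounded density. Writing $u=u_1+iu_2$, we deduce that
\[
\sup_\R\|\mathbf 1_\R(f)-\mathfrak m(\R)\|\ll\frac VT+\int_{[-T,T]^2}\big\|e_u(f)-\widetilde\Phi(\sigma,u)\big\|\prod_{j=1}^2\min\Big(V,\frac1{|u_j|}\Big)\,du.
\]
Since $\mathfrak m$ has mass $O(1/T)$ outside $[-V,V]^2$, the supremum may be extended to all rectangles, as in the proof of Theorem \ref{smooth thm}. By Proposition \ref{all prop}, its expectation is $O(T^{-\kappa+O(\ep)})$.

Markov's inequality and the Borel--Cantelli lemma show that, almost surely, the supremum is $O(T^{-\kappa+O(\ep)})$ for all $T=2^j$. Any interval $[T',2T']$ is, up to a set of measure $O(1)$, a union of two blocks belonging to consecutive powers of $2$. The upper bound now follows from \eqref{bad}.

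\subsection{The lower bound}
We use a positivity argument of a kind familiar from the study of irregularities of distribution \cite[Chapter 6]{Ten}. Let $U=T^{2\ep}$, and divide $[T,2T]$ into $R\asymp U^6$ blocks $I$ of length $\asymp T/R$. Expand the squares to write
\[
\sum_I\Big|\int_Ie_u(f)\,dt\Big|^2=\Sigma_1(u)+\Sigma_2(u),
\]
where $\Sigma_1$ comes from the pairs with $|t-t'|<H$, and $\Sigma_2$ from the others. Let $d\mu(u)=e^{-|u|^2/U^2}du$, so that
\[
\int e_u(w)\,d\mu(u)=\pi U^2e^{-U^2|w|^2/4}>0.
\]

In $\int\Sigma_1\,d\mu$ keep only the pairs $t,t'$ which lie in one interval $J\subset\G$ and satisfy $|t-t'|\le U^{-1}T^{-\ep}$. By \eqref{bad} and \eqref{derivs},
\[
\int\Sigma_1\,d\mu\gg UT^{1-\ep}=T^{1+\ep}.
\]
Since $|\Sigma_1|\le2HT$, the disc $|u|<U_0$ contributes only $T^{1+o(1)}$ to this integral.

Let $|u|\ge U_0$. Then $\E|\Sigma_2(u)|^2$ is an integral over two pairs $(t_1,t_2)$ and $(t_3,t_4)$. We have $|t_3-t_4|\ge H$, so Lemma \ref{decor} applies unless each of $t_3,t_4$ is within $H$ of $t_1$ or $t_2$. Hence $\E|\Sigma_2(u)|^2\ll H^2T^2/R$, and
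\[
\E\int_{|u|\ge U_0}|\Sigma_2|\,d\mu\ll HT/U.
\]
Almost surely, this integral is therefore at most $T$ for all large $T=2^j$. For such $T$ we have $\int_{|u|\ge U_0}(\Sigma_1+\Sigma_2)\,d\mu\gg T^{1+\ep}$. The range $|u|>U\LL$ is negligible. Thus there are a block $I$ and a frequency $u$ with
\begin{equation}\label{big}
U_0\le|u|\le U\LL,\qquad\Big|\int_Ie_u(f)\,dt\Big|\gg\Big(\frac T{U^2R}\Big)^{1/2}\gg T^{1/2-8\ep}.
\end{equation}
Almost surely this holds for every $\ep$ in a sequence tending to zero.

Suppose now that $\widetilde D_\sigma(T)\ll T^{-1/2-\delta}$ for some $0<\delta<\frac12$. Summing dyadically from each endpoint, we get
\[
\meas\{t\in I:f\in\R\}=|I|\,\mathfrak m(\R)+O(T^{1/2-\delta})
\]
for every interval $I\subset[T,2T]$ and every rectangle $\R$. Partial integration over $[-V,V]^2$ gives
\[
\int_Ie_u(f)\,dt=|I|\,\widetilde\Phi(\sigma,u)+O\big((1+V|u|)^2T^{1/2-\delta}\big).
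\]
For $U_0\le|u|\le U\LL$ the right side is $O(T^{1/2-\delta+7\ep})$, by Lemma \ref{model}. This contradicts \eqref{big} when $15\ep<\delta$.\qed

\section{Extreme values: Proof of Theorem \ref{large thm}}

Let $T$ run through the integers $\lceil1.1^j\rceil$. Every long interval $[T',2T']$ contains one of the intervals $[T,\frac32T]$ and is covered by three of them. So it suffices to prove the theorem for $[T,\frac32T]$.

For small $\ep$ we have $\G=[T,2T]$. For $\boldsymbol\phi=(\phi_p)_{p\le y}$ put
\[
P(\boldsymbol\phi)=\sum_{p\le y}\re\ell(p^{-\sigma}e^{-i\phi_p}),\qquad\boldsymbol\phi(t)=(t\lambda_p\bmod2\pi)_{p\le y}.
\]
Since $\sum\delta_p<\infty$, Lemma \ref{Q lemma} shows that almost surely, for all large $T$,
\begin{equation}\label{approx}
\log|\tz(\sigma+it)|=P(\boldsymbol\phi(t))+O(1)\qquad(T\le t\le2T).
\end{equation}

Divide the circle into $q=\lceil y\rceil$ equal arcs, and call a product of arcs a cell. The function $P$ varies by $O(1)$ on each cell. Fix $x>0$, and let $\mathcal C$ be the union of the cells which meet $\{P>xM_\sigma(T)\}$. By Hoeffding's inequality, the primes $p>y$ change $\log|\zeta(\sigma,X)|$ by more than $1$ with probability $O(\exp(-cy^{2\sigma-1}))$. It follows from \eqref{tail} that $\mathcal C$ has Haar measure
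\[
\omega=T^{-x^{1/(1-\sigma)}+o(1)}.
\]

Let $Z=\meas\{t\in[T,\frac32T]:\boldsymbol\phi(t)\in\mathcal C\}$. The angle $t\lambda_p$ lies in a given arc with probability $q^{-1}+O((\delta_pT)^{-1})$. Since $y$ and $\max_{p\le y}\delta_p^{-1}$ are $T^{o(1)}$, we obtain
\[
\E Z=\big(1+O(T^{-1/2})\big)T\omega/2.
\]

Suppose that $x>1$. The derivative of $P(\boldsymbol\phi(t))$ is $O(y)$. So if this function exceeds $xM_\sigma(T)+1$ somewhere on $[T,\frac32T]$, then $Z\gg1/y$. This has probability $O(yT\omega)$, which is summable over our values of $T$. With \eqref{approx} we get the upper bound for the maximum.

Suppose that $x<1$. Call a pair $(t,t')$ resonant if $|jt+j't'|<T^\ep$ for some integers $j,j'$ with $0<\max(|j|,|j'|)\le T^\ep$. The resonant pairs have measure $O(T^{1+3\ep})$. For any other pair, the corresponding Fourier coefficients of the law of $(t\lambda_p,t'\lambda_p)$ are $O(\delta_p^{-1}T^{-\ep})$. By the Erd\H os--Tur\'an--Koksma inequality, each pair of arcs then has probability $q^{-2}+O(T^{-\ep/2})$.

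Multiplying over $p\le y$, we find that for a non-resonant pair both $\boldsymbol\phi(t)$ and $\boldsymbol\phi(t')$ lie in $\mathcal C$ with probability $(1+O(T^{-\ep/3}))\omega^2$. For a resonant pair this probability is $O(\omega)$. Hence
\[
\frac{\operatorname{Var}Z}{(\E Z)^2}\ll T^{-\ep/3}+\frac{T^{3\ep}}{T\omega}.
\]
If $\ep$ is small in terms of $x$, the right side is summable over our values of $T$. By Chebyshev's inequality, $Z\sim T\omega/2$ almost surely. Applying this for all rational $x\in(0,1)$, and using \eqref{approx} and monotonicity in $x$, we obtain the tail estimate. Letting $x\to1$ gives the lower bound for the maximum.\qed

\section{Counting $a$-points: Proof of Theorem \ref{apoint thm}}

\subsection{Preliminaries}
Let $F=\tz-a$. As $\re s\to\infty$, the function $F(s)$ is uniformly asymptotic to $1-a$ if $a\ne1$, and to $e^{-\lambda_2s}$ if $a=1$. By \eqref{E bound}, $\log|F(s)|\le T^{o(1)}$ for $\re s\ge\frac14$ and $T/2\le\im s\le3T$.

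We apply Jensen's formula and Landau's lemma on discs centred far to the right, as in \cite[\S\S3.9, 9.4]{Tit} and \cite[Section 5]{LLR}. This gives three standard facts in $\re s\ge\frac12$. There are at most $T^{o(1)}$ zeros of $F$ with ordinate in any $J$. The variation of $\arg F$ along a horizontal line avoiding the zeros is at most $T^{o(1)}$. Finally, for $\frac12\le\alpha\le1$,
\begin{equation}\label{L2}
\int_J\big(\log|F(\alpha+it)|\big)^2dt\ll T^{o(1)}.
\end{equation}

As in \cite{BoJe,LLR}, we count zeros by Littlewood's lemma. In \cite{LLR} the mean of $\log|\zeta-a|$ is estimated first and then differenced, which loses a square root. We avoid this loss by estimating the difference quotient directly. Put
\[
\Delta g(\alpha)=T\big(g(\alpha+1/T)-g(\alpha)\big).
\]

\begin{proposition}\label{quot}
For $\alpha\in\{\sigma-1/T,\sigma\}$,
\[
\E\,\big\|\Delta\log|F(\alpha+it)|-f_a'(\sigma)\big\|\ll T^{-\kappa+O(\ep)}.
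\]
\end{proposition}
\begin{proof}
We normalize Fourier transforms so that $g=\int\hat g(u)e_u\,du$. Lemma \ref{decor} with $r=1$ shows that, whenever $g$ and $\hat g$ are integrable,
\begin{equation}\label{dens}
\E\,g(f(x+it))\ll U_0^2\|g\|_{L^1}+e^{-\LL^2}\|\hat g\|_{L^1}\qquad(t\in\G,\ |x-\sigma|\le\ep).
\end{equation}

We first remove the singularity. Let $V=T^\ep$, and let $\chi$ be a fixed smooth function with compact support which equals $1$ on the unit disc. Put
\[
\Psi(w)=\tfrac12\chi(w/V)\log\big(|e^w-a|^2+T^{-20}\big).
\]
On $\G$ we have $|f|\le V$, by \eqref{derivs}. Hence $\Psi(f)=\log|F|+O(T^{-10})$ unless $|F|<T^{-5}$. In the latter case $f$ lies in one of $O(V)$ discs of radius $O(T^{-5})$. By \eqref{dens}, applied to Gaussian majorants of these discs, this has probability $O(T^{-9})$. Using \eqref{L2} and the Cauchy--Schwarz inequality, we get
\[
\E\int_J\big|\Psi(f(x+it))-\log|F(x+it)|\big|\,dt\ll T^{-4}\qquad(J\subset\G).
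\]
Lemma \ref{model} gives similarly $\ex\,\Psi(\log\tz(x,X))=f_a(x)+O(T^{-4})$, and also $\Delta f_a(\alpha)=f_a'(\sigma)+O(1/T)$. It is therefore enough to bound the expected seminorm of
\begin{equation}\label{target}
\int\widehat\Psi(u)\,\Delta\Big(e_u(f(\alpha+it))-\widetilde\Phi(\alpha,u)\Big)\,du.
\end{equation}

Let $d(w)$ be the distance from $w$ to $\log a+2\pi i\mathbb Z$. Then $\nabla\Psi(w)\ll1+(d(w)+T^{-10})^{-1}$, and each derivative of $\Psi$ of fixed order is at most $T^{O(1)}$. Consequently
\[
\|\widehat\Psi\|_{L^\infty}+\|\nabla\Psi\|_{L^2}\ll T^{O(\ep)},\qquad\int(1+|u|)|\widehat\Psi(u)|\,du\ll T^{O(1)}.
\]

Consider the frequencies $|u|\ge U_0$. Here the terms involving $\widetilde\Phi$ are negligible. Let
\[
\Psi_1=\int_{|u|\ge U_0}\widehat\Psi(u)e_u\,du,\qquad G(t)=\Delta\Psi_1(f(\alpha+it)).
\]
If $|t-t'|\ge H$, Lemma \ref{decor} gives $\E\,G(t)\overline{G(t')}\ll T^{O(1)}e^{-\LL^2}$. By Plancherel's theorem, $\|\nabla\Psi_1\|_{L^2}\le\|\nabla\Psi\|_{L^2}$. So \eqref{derivs}, and \eqref{dens} with $g=|\nabla\Psi_1|^2$, show that for $t\in\G$,
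\[
\E|G(t)|^2\ll T^{o(1)}\sup_{\alpha\le x\le\alpha+1/T}\E\,|\nabla\Psi_1(f(x+it))|^2\ll T^{O(\ep)}.
\]
Thus $\E|\int_{I\cap\G}G|^2\ll T^{O(\ep)}|I|$ for every block. Lemma \ref{maximal} gives $\E\|G\|\ll T^{-1/2+O(\ep)}$.

Now let $|u|<U_0$, and put $K(x,t)=e_u(f(x+it))-\widetilde\Phi(x,u)$. By \eqref{derivs} and Lemma \ref{model}, each derivative of $K$ in $x$ of fixed order is at most $T^{o(1)}$, for $t\in\G$ and $|x-\sigma|\le\ep$. Let $\tau=T^{-\ep}$ and $k=\lceil2/\ep\rceil$. Differentiating the interpolation polynomial with nodes $x+j\tau$, $0\le j\le k$, we obtain for $|x-\sigma|\le1/T$,
\[
\partial_xK(x,t)=\frac1\tau\sum_{j=0}^kc_jK(x+j\tau,t)+O(T^{-1}).
\]
The $c_j$ depend only on $k$. Proposition \ref{all prop} now gives $\E\|\partial_xK(x,t)\|\ll T^{-\kappa+O(\ep)}$, and so the same bound holds for $\E\|\Delta K(\alpha,t)\|$. Integrating against $|\widehat\Psi(u)|$ over $|u|<U_0$ completes the estimate of \eqref{target}.
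\end{proof}

\subsection{Proof of Theorem \ref{apoint thm}}
For a block $I$, let $n(x)$ count the zeros of $F$ with real part greater than $x$ and ordinate in $I\cap\G$. Put $c_a=\lambda_2$ if $a=1$, and $c_a=0$ otherwise. On each component of $I\cap\G$ apply Littlewood's lemma at $\alpha$ and at $\alpha+1/T$, and subtract. The horizontal terms that remain are integrals over segments of length $1/T$. By \eqref{bad} there are $O(T^{1-\eta+O(\ep)})$ components, and hence
\[
2\pi T\int_\alpha^{\alpha+1/T}n(x)\,dx=-\int_{I\cap\G}\big(\Delta\log|F(\alpha+it)|+c_a\big)\,dt+O\big(T^{1-\eta+O(\ep)}\big).
\]

The function $n$ is non-increasing. So $2\pi n(\sigma)$ lies between the values of the left side at $\alpha=\sigma$ and at $\alpha=\sigma-1/T$. The intervals outside $\G$ contain $O(T^{1-\eta+O(\ep)})$ zeros. We apply Proposition \ref{quot} and the Borel--Cantelli lemma. Almost surely, for all $T=2^j$ and all blocks $I$, the number of zeros of $F$ with real part greater than $\sigma$ and ordinate in $I$ is
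\[
-\frac{f_a'(\sigma)+c_a}{2\pi}\,|I|+O\big(T^{1-\kappa+O(\ep)}\big).
\]
Use this with $\sigma=\sigma_1$ and with $\sigma=\sigma_2$, and subtract. Any interval $[T',2T']$ consists of two blocks and parts of at most two further unit intervals. The theorem follows.\qed

\end{document}
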